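\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\C[[\hbar]]}
\newcommand{\cb}{\mathfrak{b}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\cq}{\mathfrak{q}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\cu}{\mathfrak{u}}
\newcommand{\cz}{\mathfrak{z}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\ra}{\triangleleft}
\newcommand{\eps}{\epsilon}
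\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Differentials of classical dimension]{Differentials of classical dimension on standard and Belavin--Drinfeld quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every complex semisimple group $G$ and every $q$ not a root of unity, $\C_q[G]$ has a connected left-covariant first order differential calculus of dimension $\dim G$. Over $\Ch$ it deforms the classical calculus. The construction is uniform and extends to Belavin--Drinfeld quantum groups, where a calculus of classical dimension exists to all orders whenever the reductive part of $\cg^*$ admits a pre-Lie structure. This covers every Belavin--Drinfeld structure in types $B$, $C$, $F_4$ and $G_2$, and for any simple $G$ two extra dimensions are enough. In the opposite direction, we give a $6$-dimensional quantum group which satisfies the semiclassical pre-Lie criterion of Majid and Tao, but on which the classical calculus has no left-covariant deformation with any finite number of extra dimensions.
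\end{abstract}

\maketitle

\section{Introduction}

In Drinfeld's approach \cite{Dri}, the coordinate algebra of a quantum group deforms the functions on a Poisson--Lie group $G$. To do geometry on it one must deform the $1$-forms as well. Beggs and Majid \cite{BegMa} showed that for the standard quantum groups $\C_q[G]$ this cannot be done while keeping the classical dimension together with covariance under both left and right translations. One therefore either admits extra cotangent directions or asks for left covariance only, as in Woronowicz's 3D calculus on $\C_q[SU_2]$ \cite{Wor87}.

Majid and Tao \cite[Corollary 4.2]{MT} settled the second problem at lowest order in the deformation parameter: the required data exist if and only if the dual Lie algebra $\cg^*$ admits a pre-Lie structure. They proposed this as a way towards left-covariant calculi on all $\C_q[G]$, whose existence they recorded as unsolved. Their criterion says nothing about higher orders, and the purpose of the present paper is to find out what happens there.

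Several cases are known. Schm\"udgen and Sch\"uler \cite{SS} constructed calculi of classical dimension on $\C_q[SL_N]$, and Schm\"udgen \cite{Sch} used $L$-functionals to build left-covariant calculi for the classical series. More recent work, aimed at quantum flag manifolds, looks for a tangent space which deforms the nilradical $\cn_+$. \'O Buachalla and Somberg \cite{OS} found one in type $A$, spanned by Lusztig root vectors; see \cite{CHP} for further study of such spans. Matassa \cite{Mat} constructed one for every $\cg$ without factors of type $F_4$, $E_7$ or $E_8$. These constructions all concern the standard quantisation.

Our first result (Theorem~\ref{standard} and Proposition~\ref{limit}) gives a connected left-covariant calculus of dimension $\dim G$ on every $\C_q[G]$, with the correct classical limit. The proof is the same in all types. We construct the invariant $1$-forms directly as a module, by letting the two $L$-functionals of \cite{RTF} act on a generic zero weight vector of the quantum adjoint representation. This quantises the classical device of obtaining a pre-Lie product from an invertible derivation, see \cite{Sche,Bu}.

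The method does not need a description of the coproduct, and so it also applies to the quantisations by Etingof, Schedler and Schiffmann \cite{ESS} of the Belavin--Drinfeld Poisson structures \cite{BD}. Here $\cg^*$ is in general no longer solvable. We show (Theorem~\ref{BDthm}) that its nilpotent part never requires extra dimensions, and that every pre-Lie structure on its reductive part quantises to all orders. For simple $G$ this gives a calculus of classical dimension for all Belavin--Drinfeld structures in types $B$, $C$, $F_4$ and $G_2$. At most one extra dimension is needed in type $A$, and at most two in types $D$ and $E$ (Corollary~\ref{simple}).

Section 5 shows that there is no such theorem for quantum groups in general. A Belavin--Drinfeld structure on $E_8\times E_8$ already fails the semiclassical criterion. More surprisingly, a quantum group may satisfy the criterion and yet admit no left-covariant deformation of its classical calculus, however many extra dimensions are allowed (Theorem~\ref{nogo}).

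Two questions are not settled here. Our results concern first order calculi, which is the level of the criterion in \cite{MT}. We make no claim on the dimensions of the spaces of higher forms, where the further obstruction of Hawkins \cite{Haw} appears. Also, we do not know whether the one or two extra dimensions in Corollary~\ref{simple} can always be removed.

\section{Preliminaries}

\subsection{Left-covariant calculi}
Let $H$ be a Hopf algebra with counit $\eps$ and put $H^+=\ker\eps$. A right $H$-module $\Lambda^1$ together with a right module map $\varpi:H^+\to\Lambda^1$ defines a bimodule $\Omega^1=H\tens\Lambda^1$ and a derivation $\extd:H\to\Omega^1$ by
\begin{gather*}
(a\tens w)b=ab_{(1)}\tens w\ra b_{(2)},\qquad
\extd a=a_{(1)}\tens\varpi(a_{(2)}-\eps(a_{(2)})).
\end{gather*}
By \cite{Wor89}, left-covariant first order calculi correspond to the pairs $(\Lambda^1,\varpi)$ with $\varpi$ surjective. The \emph{dimension} of the calculus is $\dim\Lambda^1$, and the calculus is \emph{connected} if $\ker\extd$ consists of the scalars.

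The components of $a\mapsto\varpi(a-\eps(a))$ span the \emph{tangent space} $T\subset H^\circ$. The finite-dimensional tangent spaces are exactly the finite-dimensional subspaces $T$ which vanish on $1$ and for which $\C1\oplus T$ is a right coideal. Over a Hopf $*$-algebra, the calculus is a $*$-calculus if and only if $T^*=T$; see \cite[Section 14.1]{KS}.

\subsection{Deformed calculi and pre-Lie algebras}
Now let $H$ be a Hopf algebra over $\Ch$ which quantises a Poisson--Lie group $G$. Tensor products are completed where necessary. We identify $H^+/(\hbar H^++(H^+)^2)$ with $\cg^*$ and write $\bar a$ for the class of $a\in H^+$. Thus $\bar a$ is the differential at the identity of the classical limit of $a$.

\begin{definition}\label{deformed}
A \emph{deformed calculus of rank $N$} on $H$ is a pair $(\Lambda^1,\varpi)$ as above such that
\begin{enumerate}
\item $\Lambda^1$ is free of rank $N$ over $\Ch$;
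\item $H$ acts on $\Lambda^1/\hbar\Lambda^1$ through $\eps$;
\item the induced map $\bar\varpi:\cg^*\to\Lambda^1/\hbar\Lambda^1$ is injective.
\end{enumerate}
We call $N-\dim G$ the number of \emph{extra dimensions}.
\end{definition}

Condition (2) says that functions and forms commute at $\hbar=0$. Condition (3) says that the classical limit contains the usual $1$-forms with the usual $\extd$. If $N=\dim G$, then $\varpi$ is surjective by Nakayama's lemma, and $\Omega^1$ is a left-covariant calculus whose classical limit is exactly $\Omega^1(G)$. In this case $\cg^*$ admits a pre-Lie structure, by \cite[Corollary 4.2]{MT}.

Recall that a pre-Lie structure on a Lie algebra $\cm$ is the same thing as an $\cm$-module $W$ with a bijective $1$-cocycle $c:\cm\to W$, the product being $x\circ y=c^{-1}(x\cdot c(y))$. We write $\delta(\cm)$ for the least dimension of a module admitting an injective $1$-cocycle. So $\delta(\cm)=\dim\cm$ if and only if $\cm$ admits a pre-Lie structure.

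All our deformed calculi will come from the following observation.

\begin{lemma}\label{lift}
Let $M$ be a right $H$-module, free of finite rank over $\Ch$, such that $H$ acts on $M/\hbar M$ through $\eps$. Let $v\in M$, and let $\Lambda^1\subset M$ be a submodule which contains $v\ra H^+$ and is a direct summand over $\Ch$. Then
\[\varpi(a)=\hbar^{-1}v\ra a\]
is a right module map $H^+\to\Lambda^1$. It defines a deformed calculus as soon as $\bar\varpi$ is injective.
\end{lemma}
\proof
For $a\in H^+$ we have $v\ra a\in\hbar M\cap\Lambda^1=\hbar\Lambda^1$, so $\varpi$ is well defined. It is clearly a module map. Conditions (1) and (2) pass from $M$ to its direct summand $\Lambda^1$. By (2), the reduction of $\varpi$ modulo $\hbar$ vanishes on $\hbar H^++(H^+)^2$.
\endproof

\subsection{$R$-matrices and $L$-functionals}
Let $\cg$ be a complex semisimple Lie algebra with Cartan subalgebra $\ch$, simple roots $\Gamma=\{\alpha_i\}$ and weight lattice $P$. Let $G$ be the simply connected group of $\cg$. We use $U_q(\cg)$ with generators $E_i$, $F_i$ and $K_\mu$ for $\mu\in P$, and
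\[\Delta E_i=E_i\tens K_i+1\tens E_i,\qquad \Delta F_i=F_i\tens1+K_i^{-1}\tens F_i,\]
where $K_i=K_{\alpha_i}$. Here $q$ is either a nonzero complex number which is not a root of unity, with the necessary fractional powers chosen, or $q=e^{\hbar/2}$. The Hopf algebra $\C_q[G]$ is spanned by the matrix coefficients of the finite-dimensional modules of type $1$. These modules have the classical weight multiplicities. We refer to \cite{CP,KS} for these facts and for the universal $R$-matrix
\begin{equation}\label{Rform}
R=q^{t_0}\Big(1+\sum_i(q_i-q_i^{-1})E_i\tens F_i+\cdots\Big).
\end{equation}
The factor $q^{t_0}$ acts as $q^{(\mu,\nu)}$ on a tensor product of vectors of weights $\mu,\nu$. The omitted terms lie in $U^+_\beta\tens U^-_{-\beta}$ with $\beta$ of height at least $2$.

For any quasitriangular structure $R$, and $a$ in the dual Hopf algebra $H$, put
\begin{equation}\label{ell}
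\ell^+(a)=(\id\tens a)(R),\qquad \ell^-(a)=(a\tens\id)(R^{-1}).
\end{equation}
The identities $(\id\tens\Delta)R=R_{13}R_{12}$ and $(\Delta\tens\id)R=R_{13}R_{23}$ show that $\ell^\pm$ are algebra anti-homomorphisms. They also preserve counits. Hence a left module over a subalgebra containing $\ell^\pm(H)$ becomes a right $H$-module by $w\ra a=\ell^\pm(a)w$. If $R=1+\hbar r+O(\hbar^2)$, then for $a\in H^+$
\begin{equation}\label{first}
\ell^\pm(a)=\hbar\, r_\pm(\bar a)+O(\hbar^2),\qquad r_+(\xi)=(\id\tens\xi)(r),\quad r_-(\xi)=-(\xi\tens\id)(r).
\end{equation}

\section{The standard quantum groups}

Let $V$ be the quantum adjoint representation, that is, the direct sum over the simple factors of $\cg$ of the simple modules whose highest weight is the highest root. Then $\dim V_0=\rk\cg$, and $\dim V_\alpha=1$ for each root $\alpha$. Put $V_\pm=\bigoplus_{\alpha>0}V_{\pm\alpha}$.

\begin{lemma}\label{adjoint}
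Let $q$ be a nonzero complex number which is not a root of unity.
\begin{enumerate}
\item There is $v\in V_0$ with $E_iv\neq0$ and $F_iv\neq0$ for all $i$.
\item The spaces $V_{\alpha_i}$ generate $V_+$ under the $E_j$, and the spaces $V_{-\alpha_i}$ generate $V_-$ under the $F_j$.
\end{enumerate}
\end{lemma}
\proof
As a module over the $i$-th copy of $U_{q_i}(\mathfrak{sl}_2)$, the space $V_{-\alpha_i}\oplus V_0\oplus V_{\alpha_i}$ is the sum of the $3$-dimensional simple module and trivial modules. So $E_i$ and $F_i$ have the same kernel on $V_0$, and it is a hyperplane. Any $v$ outside these finitely many hyperplanes satisfies (1).

If $\beta$ is a positive root which is not simple, then $\beta-\alpha_j$ is a positive root for some $j$. The weight spaces along the $\alpha_j$-string through $\beta$ are one-dimensional, so they form a simple $U_{q_j}(\mathfrak{sl}_2)$-module. Hence $E_jV_{\beta-\alpha_j}=V_\beta$, and the first half of (2) follows by induction on the height. The second half is proved in the same way.
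\endproof

Choose a basis $\lambda_1,\dots,\lambda_l$ of $\ch^*$ consisting of elements of $P$, where $l=\rk\cg$. Let $\chi_j=\langle K_{\lambda_j},\,\cdot\,\rangle$ be the corresponding characters of $H=\C_q[G]$. We make
\[\Lambda^1=V_+\oplus V_-\oplus\C^l\]
a right $H$-module by using $\ell^+$ on $V_+$, $\ell^-$ on $V_-$ and $\chi_j$ on the $j$-th copy of $\C$. For $a\in H^+$ and $v\in V_0$ we set
\begin{equation}\label{varpi}
\varpi(a)=\frac1{q-q^{-1}}\Big(\ell^+(a)v,\ \ell^-(a)v,\ \chi_1(a),\dots,\chi_l(a)\Big).
\end{equation}

\begin{theorem}\label{standard}
Let $G$ be any simply connected complex semisimple group, let $q$ be a nonzero complex number which is not a root of unity, and let $v$ be as in Lemma~\ref{adjoint}. Then \eqref{varpi} defines a connected left-covariant first order calculus of dimension $\dim G$ on $\C_q[G]$. For real $q>0$, $q\neq1$, the compact real form admits a $*$-calculus with the same properties.
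\end{theorem}
\proof
We grade $H$ by the root lattice. A matrix coefficient $a=\langle\xi,\,\cdot\,w\rangle$ has degree $\beta$ if $w$ has weight $\mu$ and $\xi$ is dual to weight $\mu-\beta$. The counit and the $\chi_j$ vanish in nonzero degrees, so $H^+$ is graded.

For such an $a$, formula \eqref{Rform} shows that $\ell^\pm(a)$ has weight $\beta$. It also shows that $\ell^+(a)=0$ unless $\beta$ is a sum of positive roots, and that $\ell^-(a)=0$ unless $-\beta$ is such a sum, the empty sum being allowed. In the lowest degrees we have
\begin{equation}\label{low}
\begin{aligned}
\ell^\pm(a)&=\eps(a)K_{\pm\mu}&&\text{if }\beta=0,\\
\ell^+(a)&=(q_i-q_i^{-1})\langle F_i,a\rangle K_{\mu-\alpha_i}E_i&&\text{if }\beta=\alpha_i,\\
\ell^-(a)&=-(q_i-q_i^{-1})\langle E_i,a\rangle F_iK_{-\mu}&&\text{if }\beta=-\alpha_i.
\end{aligned}
\end{equation}
Since $v$ has weight zero, it follows that $\ell^\pm(a)v\in\eps(a)v+V_\pm$ for all $a\in H$. Thus \eqref{varpi} takes values in $\Lambda^1$. It is a right module map because $\ell^\pm$ are anti-homomorphisms and the $\chi_j$ are characters.

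Next we show that $\varpi$ is surjective. Give $V_\alpha\subset\Lambda^1$ degree $\alpha$ and $\C^l$ degree $0$. Then $\varpi$ preserves degrees, so its image $\Lambda'$ is a graded submodule. The characters $\eps,\chi_1,\dots,\chi_l$ are distinct, hence linearly independent, and so $\C^l\subset\Lambda'$.

For each $i$ there is a matrix coefficient $a$ of degree $\alpha_i$ with $\langle F_i,a\rangle\neq0$. By \eqref{low} and the choice of $v$, the element $\varpi(a)$ spans $V_{\alpha_i}$. Moreover, $a$ acts on each weight space of $V_+$ as a nonzero multiple of $E_i$. Hence $\Lambda'\cap V_+$ contains all the $V_{\alpha_i}$ and is stable under all the $E_i$. By Lemma~\ref{adjoint} it is the whole of $V_+$. In the same way $V_-\subset\Lambda'$. So we have a calculus of dimension $\dim V_++\dim V_-+l=\dim G$.

By \eqref{low}, the components of $\varpi$ in $V_{\alpha_i}$ and $V_{-\alpha_i}$ are nonzero multiples of $K_iF_i$ and $E_i$ respectively. If $\extd a=0$, then $a$ is therefore annihilated by all the $E_i$ and $F_i$ in the left regular action $X\triangleright a=a_{(1)}\langle X,a_{(2)}\rangle$. It then spans a trivial submodule, and so it is a scalar by the Peter--Weyl decomposition. This proves connectedness.

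Finally, let $q>0$. The compact real form has $K_\mu^*=K_\mu$ and $E_i^*=K_iF_i$. Let $T_+$ and $T_0$ be the spans of the components of $\varpi$ in $V_+$ and in $\C^l$. Each is a tangent space, since $V_+$ and $\C^l$ are quotient modules of $\Lambda^1$. The map $*$ commutes with the coproduct and reverses degrees. Hence $T_+\oplus T_0\oplus T_+^*$ is a $*$-invariant tangent space of dimension $\dim G$. It contains all the $K_iF_i$ and $E_i$, so its calculus is connected.
\endproof

We now take the classical limit.

\begin{proposition}\label{limit}
Let $q=e^{\hbar/2}$, and let $v\in V_0$ reduce modulo $\hbar$ to a regular element $h\in\ch$. Then \eqref{varpi} is a deformed calculus of rank $\dim G$.
\end{proposition}
\proof
As before, $\varpi$ is a module map with values in $\Lambda^1$; the division by $q-q^{-1}$ is possible by Lemma~\ref{lift}. Conditions (1) and (2) of Definition~\ref{deformed} are clear. We have $r=\frac12t_0+\sum_{\alpha>0}e_\alpha\tens f_\alpha$ for suitably normalised root vectors. Identifying $\ch$ with $\ch^*$, we find from \eqref{first} that
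\[\bar\varpi(\xi)=\Big(-\sum_{\alpha>0}\alpha(h)\xi(f_\alpha)e_\alpha,\ -\sum_{\alpha>0}\alpha(h)\xi(e_\alpha)f_\alpha,\ \tfrac12\xi(\lambda_1),\dots,\tfrac12\xi(\lambda_l)\Big).\]
This map is bijective because $h$ is regular.
\endproof

The underlying pre-Lie structure can be read off from the cocycle $\bar\varpi$. Realise $\cg^*$ as $\cz\ltimes(\cn_+\oplus\cn_-)\subset\cb_+\oplus\cb_-$, where $\cz$ is the antidiagonal copy of $\ch$. Up to the overall sign coming from the use of right modules, the product is
\[x_\alpha\circ x_\beta=\frac{\beta(h)}{(\alpha+\beta)(h)}[x_\alpha,x_\beta],\qquad z\circ x_\beta=[z,x_\beta],\qquad \lambda_j(z\circ z')=\lambda_j(z)\lambda_j(z').\]
Here $x_\alpha,x_\beta$ are root vectors for roots of the same sign and $z,z'\in\cz$. All other products are zero.

\begin{example}
Take $G=SL_2$ and $\lambda_1=2\alpha$. The tangent space is spanned by $KF$, $E$ and $K^2-1$. The two diagonal generators of $\C_q[SL_2]$ act by $q^{\pm1}$ on both $V_+$ and $V_-$, and by $q^{\pm2}$ on the remaining line. This is the 3D calculus of \cite{Wor87}, whose pre-Lie structure was computed in \cite[Example 4.6]{MT}.
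\end{example}

\section{Belavin--Drinfeld quantum groups}

\subsection{The dual Lie algebra and its quantisation}
A \emph{Belavin--Drinfeld triple} consists of subsets $\Gamma_+,\Gamma_-\subset\Gamma$ and an isometry $\tau:\Gamma_+\to\Gamma_-$ under which every root eventually leaves $\Gamma_+$. Together with a continuous parameter in $\ch\tens\ch$, it determines a solution $r$ of the classical Yang--Baxter equation for which $r+r_{21}$ is the Casimir tensor. For simple $\cg$, every Lie bialgebra structure which is not triangular arises in this way, up to scale and automorphisms \cite{BD}.

Let $\cp_+\supset\cb_+$ and $\cp_-\supset\cb_-$ be the parabolic subalgebras attached to $\Gamma_+$ and $\Gamma_-$. Write $\cp_\pm=\cl_\pm\oplus\cu_\pm$ for their Levi decompositions and $\cz_\pm$ for the centres of $\cl_\pm$. We use two known results.

The first describes $\cg^*$; see \cite{BD,Del}. The map $(r_+,r_-)$ identifies $\cg^*$, up to the sign of the bracket, with the subalgebra
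\begin{equation}\label{dual}
\cq\ltimes(\cu_+\oplus\cu_-)\subset\cp_+\oplus\cp_-,\qquad \cq=\cs\oplus\cz.
\end{equation}
Here $\cs$ is the graph of an isomorphism $[\cl_+,\cl_+]\to[\cl_-,\cl_-]$ induced by $\tau$, and $\cz\subset\cz_+\oplus\cz_-$ has dimension $|\Gamma\setminus\Gamma_+|$. We call $\cq$ the \emph{reductive part} of $\cg^*$.

The second is the quantisation of $r$ in \cite{ESS}. Let $U_\hbar(\cg)$ be the $\hbar$-adic form of $U_q(\cg)$. Denote by $U_\hbar(\cp_\pm)$ and $U_\hbar(\cl_\pm)$ the subalgebras generated by $\ch$ and the relevant $E_i$ and $F_i$. There is a twist $J$ of $U_\hbar(\cg)$ such that
\[R_J=J_{21}^{-1}RJ=1+\hbar r+O(\hbar^2).\]
Apart from Cartan elements, its first leg involves only the $E_i$ belonging to one subset of the triple, and its second leg only the $F_i$ belonging to the other. We label the subsets so that these are $\Gamma_-$ and $\Gamma_+$ respectively. Then
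\begin{equation}\label{parabolic}
R_J^{\pm1}\in U_\hbar(\cp_+)\tens U_\hbar(\cp_-).
\end{equation}
We write $\C_\hbar[G]_r$ for the Hopf algebra of matrix coefficients dual to the twisted $U_\hbar(\cg)$. The only properties of $J$ used below are \eqref{parabolic} and the expansion of $R_J$.

Twisting does not carry left-covariant calculi to left-covariant calculi, so Section 3 does not transfer to $\C_\hbar[G]_r$ directly. Its method does.

\subsection{Existence to all orders}

\begin{theorem}\label{BDthm}
Let $\cg$ be semisimple, let $r$ be a Belavin--Drinfeld $r$-matrix, and let $\cq$ be the reductive part of $\cg^*$. Then $\C_\hbar[G]_r$ has a deformed calculus with $\delta(\cq)-\dim\cq$ extra dimensions. In particular, if $\cq$ admits a pre-Lie structure, then the classical calculus on $G$ deforms to all orders to a left-covariant calculus on $\C_\hbar[G]_r$ of dimension $\dim G$.
\end{theorem}
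\proof
Put $H=\C_\hbar[G]_r$ and define $\ell^\pm$ by \eqref{ell}, using $R_J$. By \eqref{parabolic}, $\ell^\pm(H)\subset U_\hbar(\cp_\pm)$. We construct one $H$-module for each of the three summands in \eqref{dual}.

We will use Drinfeld's theorem that $U_\hbar(\cl_\pm)\cong U(\cl_\pm)[[\hbar]]$ as algebras, by an isomorphism which is the identity on $\ch$ and modulo $\hbar$; see \cite[Section 6.5]{CP}. This isomorphism preserves counits, because the semisimple part has only one character.

We begin with $\cu_+$. Let $h_+\in\cz_+$ be the element on which the roots in $\Gamma_+$ vanish and the other simple roots take the value $1$. Its eigenvalues grade $U_\hbar(\cp_+)$ by non-negative integers, with $U_\hbar(\cl_+)$ in degree $0$. They also grade the quantum adjoint representation $V$. Let $W_+\subset V$ be the part of positive degree. It is a $U_\hbar(\cp_+)$-submodule, and it reduces to $\cu_+$ modulo $\hbar$.

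The vector $h_+\in\cg=V/\hbar V$ is $\cl_+$-invariant. By Whitehead's lemma it lifts to a vector invariant under the semisimple part of $U(\cl_+)[[\hbar]]$. Taking the component of weight zero gives a $U_\hbar(\cl_+)$-invariant lift $v_+\in V_0$. The grading now shows that
\[Xv_+\in\eps(X)v_++W_+\qquad\text{for all }X\in U_\hbar(\cp_+).\]
We regard $M_+=\Ch v_+\oplus W_+$ as a right $H$-module through $\ell^+$. Then $v_+\ra H^+\subset W_+$. In the same way we obtain $h_-\in\cz_-$ and $M_-=\Ch v_-\oplus W_-$, using $\cp_-$ and $\ell^-$. Note that $\mathrm{ad}\,h_\pm$ is invertible on $\cu_\pm$.

Next we treat $\cq$. Projection to degree $0$ gives algebra maps $U_\hbar(\cp_\pm)\to U_\hbar(\cl_\pm)$. Combining them with Drinfeld's isomorphisms and the projection $\cl_-\to\cz_-$, we get algebra maps
\[p_+:U_\hbar(\cp_+)\to U(\cl_+)[[\hbar]],\qquad p_-:U_\hbar(\cp_-)\to U(\cz_-)[[\hbar]].\]
Identify $[\cl_+,\cl_+]$ with $\cs$, and choose a linear projection $\cz_+\oplus\cz_-\to\cz$. Together these give a Lie algebra map $\pi:\cl_+\oplus\cz_-\to\cq$. Define
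\[\kappa:H\to U(\cq)[[\hbar]],\qquad\kappa(a)=\pi\big(p_+\ell^+(a_{(1)})\tens p_-\ell^-(a_{(2)})\big).\]
This is an anti-homomorphism, because the coproduct of $H$ is multiplicative, and it preserves counits. Let $a\in H^+$, and decompose $\bar a=y+u_++u_-$ according to \eqref{dual}, with $y\in\cq$. By \eqref{first},
\begin{equation}\label{kappa}
\kappa(a)=\hbar y+O(\hbar^2).
\end{equation}

Choose a $\cq$-module $W$ of dimension $\delta(\cq)$ with an injective cocycle $c:\cq\to W$. The rule $y\cdot v_0=c(y)$ makes $\C v_0\oplus W$ a $\cq$-module whose quotient by $W$ is trivial. Through $\kappa$, the space $M_0=(\C v_0\oplus W)[[\hbar]]$ becomes a right $H$-module with $v_0\ra H^+\subset W[[\hbar]]$.

Finally we apply Lemma~\ref{lift} to
\[M=M_0\oplus M_+\oplus M_-,\quad v=v_0+v_++v_-,\quad\Lambda^1=W[[\hbar]]\oplus W_+\oplus W_-.\]
Since $\cl_\pm$ commutes with $h_\pm$, equations \eqref{first} and \eqref{kappa} give
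\[\bar\varpi(y+u_++u_-)=\big(c(y),\ [u_+,h_+],\ [u_-,h_-]\big).\]
This map is injective. The rank of $\Lambda^1$ is $\delta(\cq)+\dim\cu_++\dim\cu_-$, which equals $\dim G+\delta(\cq)-\dim\cq$.
\endproof

\begin{corollary}\label{count}
Suppose that the diagram $\Gamma_+$ has $m$ connected components, all of type $A$. Then $\C_\hbar[G]_r$ has a deformed calculus with at most $\max(0,m-|\Gamma\setminus\Gamma_+|)$ extra dimensions.
\end{corollary}
\proof
We have $\cs\cong\bigoplus_{i=1}^m\mathfrak{sl}_{n_i}$ and $\dim\cz=|\Gamma\setminus\Gamma_+|$. Put $e=\max(0,m-\dim\cz)$. Then $\cq\oplus\C^e$ is the Lie algebra of a unital associative algebra
\[W=M_{n_1}(\C)\oplus\dots\oplus M_{n_m}(\C)\oplus\C\oplus\dots\oplus\C.\]
For the action by left multiplication, the inclusion $\cq\subset W$ is an injective cocycle. Hence $\delta(\cq)\le\dim\cq+e$, and we apply Theorem~\ref{BDthm}.
\endproof

\begin{corollary}\label{simple}
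Let $G$ be simple and let $r$ be any Belavin--Drinfeld $r$-matrix. Then $\C_\hbar[G]_r$ has a deformed calculus with
\begin{enumerate}
\item no extra dimension in types $B$, $C$, $F_4$ and $G_2$;
\item at most one extra dimension in type $A$;
\item at most two extra dimensions in types $D$ and $E$.
\end{enumerate}
In particular, every Poisson--Lie structure on a group of type $B$, $C$, $F_4$ or $G_2$ admits a flat Poisson-compatible left-covariant preconnection.
\end{corollary}
\proof
The diagram $\Gamma$ contains at most one multiple bond or branch node. If a component of $\Gamma_+$ contained the multiple bond, or contained the branch node and its three neighbours, then $\tau$ would fix a node. This is excluded, so all the components are of type $A$.

Put $s=|\Gamma\setminus\Gamma_+|$ and remove these $s$ nodes from $\Gamma$ one at a time. Removing a node of valency $k$ increases the number of components by $k-1$. Hence $m\le s+1$ if $\Gamma$ is a path, and $m\le s+2$ in general. This proves (2) and (3).

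Since $\tau$ preserves lengths and every root eventually leaves $\Gamma_+$, the set $\Gamma_+$ omits at least one simple root of each length. In types $B$, $C$ and $G_2$ it therefore omits an end node, and so $m\le s$. In type $F_4$ we get $m\le|\Gamma_+|\le2\le s$. This proves (1).

The last statement follows from (1) for the Belavin--Drinfeld structures, and from \cite[Example 4.7]{MT} for the triangular ones.
\endproof

\begin{example}
The Cremmer--Gervais triple on $SL_n$, $n\geq3$, has $\Gamma_+=\{\alpha_1,\dots,\alpha_{n-2}\}$ and $\tau(\alpha_i)=\alpha_{i+1}$. Here $\cq\cong\mathfrak{gl}_{n-1}$. So the Cremmer--Gervais quantisation of $SL_n$ has a left-covariant calculus of dimension $n^2-1$.
\end{example}

\begin{example}\label{double}
Let $G=G_0\times G_0$ with $G_0$ simple, and let $\tau$ carry the first copy of the Dynkin diagram onto the second. Twists of this kind underlie the quantum Lorentz group and the other complex quantum groups. Here $\cq\cong\cg_0\oplus\C^{\rk\cg_0}$. For $G_0=SL_n$, Corollary~\ref{count} gives a calculus of the classical dimension $2(n^2-1)$. In particular it is $6$-dimensional in the Lorentz case $n=2$.
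\end{example}

\section{Quantum groups without such calculi}

\subsection{An obstruction at lowest order}
Some hypothesis on $\cq$ is needed in Theorem~\ref{BDthm}.

\begin{proposition}
In Example~\ref{double} take $G_0=E_8$. Then $\cg^*$ admits no pre-Lie structure. Hence no quantisation of this Poisson--Lie group has a deformed calculus of rank $\dim G$.
\end{proposition}
\proof
By \eqref{dual}, $\cg^*=\cs\oplus\mathfrak r$ is a direct sum of ideals, where $\cs$ is of type $E_8$ and $\dim\mathfrak r=248$. Suppose that $c:\cg^*\to W$ is a bijective cocycle, so that $\dim W=496$. By Whitehead's lemma there is $w\in W$ with $c(x)=x\cdot w$ for $x\in\cs$. Since $c$ is injective, $w$ has zero stabiliser in $\cs$.

The only nontrivial simple $\cs$-module of dimension at most $496$ is the adjoint module, and every vector in it has a nonzero stabiliser. Hence $W$ is the sum of two adjoint modules. In particular $W^{\cs}=0$.

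The cocycle $c'(x)=c(x)-x\cdot w$ vanishes on $\cs$. As $\mathfrak r$ commutes with $\cs$, the cocycle identity gives $c'(\mathfrak r)\subset W^{\cs}=0$. So $c(x)=x\cdot w$ on $\mathfrak r$ as well. But $\mathfrak r$ acts through $\mathrm{End}_{\cs}(W)$, which has dimension $4$. This contradicts the injectivity of $c$.
\endproof

\subsection{An obstruction which no extra dimensions remove}
We now show that the pre-Lie criterion is not sufficient for a given quantisation. Let $e_i,f_i,h_i$, $i=1,2$, be the standard basis of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ over the field $\C((\hbar))$. Let $\mathfrak L$ be the $\Ch$-span of
\[t=h_1+\sqrt2\,h_2,\qquad z=\hbar h_2,\qquad x_i=\hbar e_i,\qquad y_i=\hbar f_i.\]
It is a Lie algebra over $\Ch$. The nonzero brackets of basis elements are
\begin{gather*}
[t,x_1]=2x_1,\quad[t,y_1]=-2y_1,\quad[t,x_2]=2\sqrt2\,x_2,\quad[t,y_2]=-2\sqrt2\,y_2,\\
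[z,x_2]=2\hbar x_2,\quad[z,y_2]=-2\hbar y_2,\quad[x_1,y_1]=\hbar^2t-\sqrt2\,\hbar z,\quad[x_2,y_2]=\hbar z.
\end{gather*}
Its reduction $\cm=\mathfrak L/\hbar\mathfrak L$ is the semidirect sum of $\C t$ and an abelian ideal of dimension $5$.

Let $H$ be the $\hbar$-adically complete Hopf algebra generated by $\mathfrak L$, whose elements are primitive, with relations $ab-ba=\hbar[a,b]$ for $a,b\in\mathfrak L$. By the Poincar\'e--Birkhoff--Witt theorem, $H$ quantises the abelian Poisson--Lie group $G=\cm^*$ with its Kirillov--Kostant bracket. In this case $\cg^*=\cm$.

\begin{theorem}\label{nogo}
The Poisson--Lie group $G=\cm^*$ admits a flat Poisson-compatible bicovariant preconnection, but its quantisation $H$ has no deformed calculus of any finite rank. More precisely, if $(\Lambda^1,\varpi)$ satisfies conditions (1) and (2) of Definition~\ref{deformed}, then $\extd z$ vanishes in the classical limit.
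\end{theorem}
\proof
Put $t\circ u=[t,u]$ for $u$ in the abelian ideal of $\cm$, and let all other products be zero. This is a pre-Lie structure on $\cm$. By \cite[Example 4.3]{MT} it gives a preconnection as stated.

Let $(\Lambda^1,\varpi)$ satisfy (1) and (2). We make $M=\Ch v\oplus\Lambda^1$ a right $H$-module by
\[v\ra a=\eps(a)v+\hbar\,\varpi(a-\eps(a)).\]
Then $H$ acts on $M/\hbar M$ through $\eps$. So each $a\in\mathfrak L$ acts as $\hbar\rho(a)$ for some $\rho(a)\in\mathrm{End}_{\Ch}(M)$. By the relations of $H$, the map $\rho$ is a right action of the Lie algebra $\mathfrak L$, and $v\rho(a)=\varpi(a)$.

After inverting $\hbar$, we obtain a finite-dimensional module over $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, over a field of characteristic zero. On this module $h_1$ and $h_2$ are simultaneously diagonalisable, with finitely many pairs $(k_1,k_2)$ of integer eigenvalues. The corresponding eigenvalues $k_1+\sqrt2\,k_2$ of $\rho(t)$ are distinct complex numbers. Hence there is a polynomial $f$ with complex coefficients such that $f(k_1+\sqrt2\,k_2)=k_2$ for all these pairs. It follows that
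\[\rho(z)=\hbar\,f(\rho(t)).\]
The operator $f(\rho(t))$ preserves $M$. Therefore $\varpi(z)=v\rho(z)$ lies in $\hbar M\cap\Lambda^1=\hbar\Lambda^1$. Since $z$ is primitive, $\extd z=1\tens\varpi(z)$, and this vanishes modulo $\hbar$. As $\bar z\neq0$ in $\cg^*$, condition (3) fails.
\endproof

The same Poisson--Lie group has another quantisation, obtained from the constant family $\cm[[\hbar]]$, and that one carries a calculus of classical dimension by \cite[Example 4.3]{MT}. So the existence of a deformed calculus, even with extra dimensions, depends on the quantisation and not only on the Poisson--Lie group.

\begin{thebibliography}{99}

\bibitem{BegMa} E.J. Beggs and S. Majid, Semiclassical differential structures, Pacific J. Math. 224 (2006) 1--44.

\bibitem{BD} A.A. Belavin and V.G. Drinfeld, Triangle equations and simple Lie algebras, Soviet Sci. Rev. Sect. C 4 (1984) 93--165.

\bibitem{Bu} D. Burde, Left-symmetric algebras, or pre-Lie algebras in geometry and physics, Cent. Eur. J. Math. 4 (2006) 323--357.

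\bibitem{CHP} A. Carotenuto, C. Hohlweg and P. Papi, Convex orders in root systems and quantum tangent spaces, arXiv:2610.35091.

\bibitem{CP} V. Chari and A. Pressley, {\em A Guide to Quantum Groups}, Cambridge University Press (1994).

\bibitem{Del} P. Delorme, Classification des triples de Manin pour les alg\`ebres de Lie r\'eductives complexes, J. Algebra 246 (2001) 97--174.

\bibitem{Dri} V.G. Drinfeld, Quantum groups, in Proc. ICM Berkeley 1986, AMS (1987) 798--820.

\bibitem{ESS} P. Etingof, T. Schedler and O. Schiffmann, Explicit quantization of dynamical $r$-matrices for finite dimensional semisimple Lie algebras, J. Amer. Math. Soc. 13 (2000) 595--609.

\bibitem{Haw} E. Hawkins, The structure of noncommutative deformations, J. Differential Geom. 77 (2007) 385--424.

\bibitem{KS} A. Klimyk and K. Schm\"udgen, {\em Quantum Groups and Their Representations}, Springer (1997).

\bibitem{MT} S. Majid and W.-Q. Tao, Noncommutative differentials on Poisson-Lie groups and pre-Lie algebras, arXiv:1412.2284.

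\bibitem{Mat} M. Matassa, Equivariant quantizations of the positive nilradical and covariant differential calculi, arXiv:2404.18544.

\bibitem{OS} R. \'O Buachalla and P. Somberg, Lusztig's positive root vectors and a Dolbeault complex for the $A$-series full quantum flag manifolds, arXiv:2312.13493.

\bibitem{RTF} N.Yu. Reshetikhin, L.A. Takhtadzhyan and L.D. Faddeev, Quantization of Lie groups and Lie algebras, Leningrad Math. J. 1 (1990) 193--225.

\bibitem{Sche} J. Scheuneman, Affine structures on three-step nilpotent Lie algebras, Proc. Amer. Math. Soc. 46 (1974) 451--454.

\bibitem{Sch} K. Schm\"udgen, On the construction of covariant differential calculi on quantum homogeneous spaces, arXiv:math/9804143.

\bibitem{SS} K. Schm\"udgen and A. Sch\"uler, Left-covariant differential calculi on $SL_q(N)$, Banach Center Publ. 40 (1997) 185--191.

\bibitem{Wor87} S.L. Woronowicz, Twisted $SU(2)$ group. An example of a non-commutative differential calculus, Publ. RIMS Kyoto 23 (1987) 117--181.

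\bibitem{Wor89} S.L. Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Comm. Math. Phys. 122 (1989) 125--170.

\end{thebibliography}
\end{document}
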